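\documentclass[a4paper,reqno,11pt]{article}
\usepackage[hmargin=2.2cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Deformed sine kernel determinants\\ as the general solution of an integrable PDE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys and Tarricone proved that deformed sine kernel determinants with Schwartz weights satisfy an integro-differential Painlev\'e V system and provide solutions of an initial value problem for an integrable PDE. We prove that the real solution of this problem is unique, with no condition at infinity on either the solution or the data. We give a necessary and sufficient condition for its existence, and we show that the global real solutions are exactly the deformed sine kernel determinants with weight at most $1$. For complex solutions we find a sharp uniqueness class. We also extend the integro-differential system to every weight whose kernel is continuous, and show that it characterizes the determinant.
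\end{abstract}

\section{Introduction}

\paragraph{Context.}
The gap probability of the sine process is governed by the fifth Painlev\'e equation \cite{JMMS}. For free fermions at positive temperature, the sine kernel is deformed by a Fermi weight \cite{DLMS,Johansson}, and the Painlev\'e equation gives way to a PDE found by Its, Izergin, Korepin, and Slavnov \cite{IIKS}. Claeys and Tarricone \cite{CT} extended this PDE to all Schwartz weights and connected the determinants with an integro-differential Painlev\'e V system; see \cite{BL} for a related equation. They also constructed a solution of the PDE with prescribed smooth, rapidly decaying initial data. Since then, Xu \cite{Xu} has obtained asymptotics for the Fermi weight, Ruzza \cite{Ruzza} has carried the construction over to the Bessel kernel, and Dai and Sheng \cite{DS} have derived Ruzza's equation by reduction from integrable hierarchies.

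These works go from a determinant to an equation. The converse question, whether the determinants exhaust the solutions, is raised in \cite[Section 2]{CT}. To our knowledge it has remained open, as has uniqueness for the initial value problem.

\paragraph{Deformed sine kernel determinants.}
Let $k$ be continuous on $(-S,S)$, $0<S\leq\infty$. For $0\leq s<S$, let $K_s$ be the operator on $L^2(0,s)$ with kernel $k(x-x')$, and let $D_k(s)=\det(1-K_s)$ be defined by the Fredholm series. After a rescaling, the determinant of \cite{CT} with weight $w$ is
\begin{equation}\label{kw}
F_w(s)=D_{k_w}(s),\qquad k_w(x)=\frac1\pi\int_\R\e^{2\ii\lambda x}w(\lambda)\,\dd\lambda .
\end{equation}
We call a tempered distribution $w$ \emph{admissible} if $k_w$ is a continuous function. All integrable functions and all finite complex measures are admissible.

If $k=k(x,y)$ depends on a parameter $y$, we put $Q_k(y,s)=D_{k(\cdot,y)}(s)$. For $w(\lambda)=W(\lambda^2-y)$ we write $k_W(x,y)$, $Q_W$ and $\sigma_W=\log Q_W$. When these weights are Schwartz functions, \cite[Theorem 2.5]{CT} states that $\sigma=\sigma_W$ satisfies
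\begin{equation}\label{sigmaPDE}
\sigma_{ssy}^2=4\sigma_{ss}\left(2\sigma_y-2s\sigma_{sy}-\sigma_{sy}^2\right)
\end{equation}
wherever $Q_W\neq0$; subscripts $x,y,s$ on functions denote partial derivatives. Moreover, if $f$ is smooth and decays rapidly at $-\infty$, then by \cite[Theorem 2.9]{CT} the choice
\begin{equation}\label{Wf}
W(r)=-2\int_0^\infty f'(-u^2-r)\,\dd u
\end{equation}
gives a solution with $\lim_{s\to0}\sigma(y,s)/s=f(y)$.

\paragraph{The initial value problem.}
Equation \eqref{sigmaPDE} has degenerate solutions, such as $\sigma=sf(y)$ for any $f$. To exclude them we use the system from which \eqref{sigmaPDE} is derived in \cite{CT}, with the initial condition that the determinants satisfy:
\begin{equation}\label{IVP}
p_s=q^2,\qquad q_{ys}=2q\,(p_y-s),\qquad p(y,0)=q(y,0)=-f(y).
\end{equation}
Here $\sigma(y,s)=-\int_0^sp(y,t)\,\dd t$. Eliminating $p$ gives the equation $\pa_s(q_{ys}/2q)=\pa_y(q^2)-1$ of \cite{IIKS}, which is of Maxwell--Bloch type, see \cite{KK}.

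Let $I$ be an open interval and $f\in C^1(I)$. A \emph{solution} on $I\times[0,S)$ is a pair of complex functions satisfying \eqref{IVP} for which $p,q,p_y,q_y,p_s,q_{ys}$ are continuous. It is \emph{real} if both $p$ and $q$ are real. A \emph{half-strip} is a set $(-\infty,Y)\times[0,S)$, where $Y$ and $S$ may be infinite. We return to the formulation \eqref{sigmaPDE} in Corollary \ref{cor:sigma}.

\paragraph{Objectives.}
We first remove the smoothness and decay assumptions on $w$ from the integro-differential system of \cite{CT}. Our main objective is then to solve \eqref{IVP} for arbitrary real data. The line $s=0$ is characteristic, so one would expect uniqueness to require a boundary condition at $y=-\infty$. We show that for real solutions it does not. The situation resembles Widder's theorem \cite{Widder} on positive solutions of the heat equation, but here positivity is not assumed: it follows from the absence of singularities.

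\section{Statement of results}

\paragraph{The Zakharov--Shabat system.}
Fix a real even $\rho\in C_c^\infty(\R)$ with $\int\rho=1$, and let $\chi(\lambda)=\int\rho(x)\e^{2\ii\lambda x}\dd x$. For admissible $w$ we define
\[
\langle w',H\rangle=-\lim_{\eps\to0}\big\langle w,\chi(\eps\,\cdot)H'\big\rangle
\]
whenever the limit exists. The system to be considered is
\begin{equation}\label{ZS}
\pa_s\phi=\ii\lambda\phi+q_+\psi,\qquad \pa_s\psi=q_-\phi-\ii\lambda\psi,
\end{equation}
for $\phi(\lambda;s)$ and $\psi(\lambda;s)$, together with the relations
\begin{equation}\label{trace}
q_+(s)=-\frac{\langle w',\phi^2\rangle}{2\pi\ii s},\qquad q_-(s)=\frac{\langle w',\psi^2\rangle}{2\pi\ii s},\qquad s>0.
\end{equation}

\begin{theorem}\label{thm:ZS}
Let $w$ be admissible, and let $s_*\in(0,\infty]$ be the first positive zero of $F_w$.
\begin{itemize}
\item[(i)] On the set where $F_w(s)\neq0$, the system \eqref{ZS}--\eqref{trace} has a solution, independent of $\rho$, with $\phi\sim\e^{\ii s\lambda}$ and $\psi\sim\e^{-\ii s\lambda}$ as $\lambda\to\pm\infty$, such that
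\begin{equation}\label{JMMS}
\pa_ss\pa_s\log F_w(s)=\frac1\pi\langle w',\lambda\phi\psi\rangle .
\end{equation}
If $w$ is even, then $\psi(\lambda;s)=\phi(-\lambda;s)$.
\item[(ii)] This solution has $\phi=\psi=1$ at $s=0$ and $q_\pm$ continuous on $[0,s_*)$. Any solution on an interval $[0,S)$ with $\phi=\psi=1$ at $s=0$ and continuous $q_\pm$ coincides with it, and $S\leq s_*$.
\end{itemize}
\end{theorem}

\begin{remark}
If $w$ is integrable and $w'$ is a finite measure with finite first moment, then by dominated convergence the pairings above are ordinary integrals against $w'$. So (i) contains the identities of \cite[Theorem 2.1]{CT}. It also covers smooth functions cut off to an interval, the case left open in \cite[Remark 1.2]{CT}. For the Bessel kernel, finitely many jumps were allowed in \cite{Ruzza}.
\end{remark}

\paragraph{Linearization of the PDE.}
Let $(Vh)(x)=2\int_0^x\xi h(\xi)\,\dd\xi$. We consider continuous functions $k(x,y)$ on $(-S,S)\times I$, even in $x$, with $k_y$ continuous and
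\begin{equation}\label{L}
k_y=-f'(y)-Vk,\qquad k(0,y)=-f(y).
\end{equation}
This is the integrated form of $k_{xy}=-2xk$, which is the Klein--Gordon equation in the variables $x^2$ and $y$. Since $V^n1=x^{2n}/n!$, we have $\e^{-uV}1=J_0(2x\sqrt u)$. Hence the solutions of \eqref{L} are
\begin{equation}\label{Duhamel}
k(\cdot,y)=\e^{-(y-y_0)V}k(\cdot,y_0)-\int_{y_0}^yJ_0\big(2x\sqrt{y-\eta}\big)f'(\eta)\,\dd\eta ,
\end{equation}
where $y_0\in I$ and $k(\cdot,y_0)$ is any continuous even function with $k(0,y_0)=-f(y_0)$. We write $\Gamma_s$ for the kernel of $(1-K_s)^{-1}-1$.

\begin{theorem}\label{thm:lin}
Let $f\in C^1(I)$ be complex-valued.
\begin{itemize}
\item[(i)] Let $k$ solve \eqref{L}. Wherever $Q_k\neq0$, the functions $p=\Gamma_s(0,0)$ and $q=\Gamma_s(s,0)$ satisfy \eqref{IVP}, and $\sigma=\log Q_k$ satisfies $\sigma_s=-p$ and \eqref{sigmaPDE}.
\item[(ii)] Every solution of \eqref{IVP} on $I\times[0,S)$ is obtained in this way from a unique solution $k$ of \eqref{L} for which $Q_k$ has no zeros on $I\times[0,S)$. The solution is real if and only if $k$ is real.
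\end{itemize}
\end{theorem}

\paragraph{Uniqueness and existence for real data.}
For $f\in C^1(-\infty,Y)$ we define the Ces\`aro-summed Bessel transform
\begin{equation}\label{kf}
k_f(x,y)=-\lim_{R\to\infty}\int_{-R}^y\Big(1+\frac\eta R\Big)J_0\big(2x\sqrt{y-\eta}\big)f'(\eta)\,\dd\eta ,
\end{equation}
provided that the limit exists in the sense of distributions on $(0,S)\times(-\infty,Y)$. The next two theorems are our main results.

\begin{theorem}\label{thm:real}
Let $f\in C^1(-\infty,Y)$ be real. Then \eqref{IVP} has at most one real solution on $(-\infty,Y)\times[0,S)$. Such a solution exists if and only if the following two conditions hold.
\begin{itemize}
\item[(a)] The limit $k_f$ exists and extends to a continuous function on $[0,S)\times(-\infty,Y)$ with $k_f(0,y)=-f(y)$.
\item[(b)] With $k_f$ extended evenly in $x$, the determinant $Q_{k_f}$ has no zeros on $(-\infty,Y)\times[0,S)$.
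\end{itemize}
In that case the solution is given by Theorem \ref{thm:lin}(i) with $k=k_f$, so that $\sigma=\log Q_{k_f}$.
\end{theorem}

Let $\mathcal W$ be the set of continuous functions $W:\R\to(-\infty,1]$ such that $W(\lambda^2-y)$ is admissible for every $y$, the kernel $k_W$ is continuous on $\R^2$, and $k_W(0,\cdot)$ is $C^1$.

\begin{theorem}\label{thm:global}
For every $W\in\mathcal W$, the kernel $k_W$ yields a real solution of \eqref{IVP} on $\R\times[0,\infty)$, with $\sigma=\sigma_W$ and $f=-k_W(0,\cdot)$. Conversely, every real solution on $\R\times[0,\infty)$, whatever its initial datum, is of this form for exactly one $W\in\mathcal W$.
\end{theorem}

For data with integrable derivative, which include those of \cite{CT}, the conditions become explicit.

\begin{corollary}\label{cor:L1}
Let $f\in C^1(\R)$ satisfy $f(-\infty)=0$ and $f'\in L^1(-\infty,0)$, and define $W$ by \eqref{Wf}. Then $W(\lambda^2-y)$ is integrable in $\lambda$, and $k_W$ yields a solution of \eqref{IVP} on every half-strip free of zeros of $Q_W$, in particular whenever $S\int_{-\infty}^Y|f'|\leq1$. If $f$ is real, no other half-strip carries a real solution, and there is a real solution on $\R\times[0,\infty)$ if and only if
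\begin{equation}\label{threshold}
\int_0^\infty f'(y-u^2)\,\dd u\geq-\frac12\qquad\text{for all }y\in\R .
\end{equation}
\end{corollary}

\begin{remark}\label{rem:cos}
The data need not decay. For $f(y)=A\cos y$ with $A$ real, we have $k_f=-A\cos(y+x^2)$, which is $k_W$ for $W(r)=-A\sqrt\pi\sin(r+\frac\pi4)$. The real solution exists at least for $|A|s<1$, and it is global if and only if $|A|\leq\pi^{-1/2}$.
\end{remark}

For monotone data we also obtain uniqueness for \eqref{sigmaPDE} with only the initial condition of \cite{CT}.

\begin{corollary}\label{cor:sigma}
Let $f\in C^1(-\infty,Y)$ be real, with $f'$ nowhere zero. On $(-\infty,Y)\times[0,S)$, equation \eqref{sigmaPDE} has at most one solution of the form
\[
\sigma(y,s)=sf(y)-\int_0^s(s-t)\,q(y,t)^2\,\dd t,\qquad q\text{ real and of class }C^2,
\]
such that $\sigma_{ssy}\neq0$ on a dense set.
\end{corollary}

This characterizes the finite temperature gap probability. Indeed, for the Fermi weight $f<0$ and $f'<0$, the functions $\sigma_W$ and $q$ are real-analytic, and $\sigma_{ssy}(y,0)=-2ff'\neq0$.

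\paragraph{Complex solutions.}
Without reality, a condition at infinity is needed.

\begin{theorem}\label{thm:complex}
Let $f\in C^1(-\infty,Y)$ be complex-valued. Then \eqref{IVP} has at most one solution on $(-\infty,Y)\times[0,S)$ such that
\begin{equation}\label{class}
\int_0^a|q(y,s)|^2\,\dd s=o\big(\sqrt{|y|}\big)\quad\text{as }y\to-\infty,\qquad\text{for every }a<S.
\end{equation}
For every finite $S$, this becomes false for some $Y$ and $f$ if $o$ is replaced by $O$.
\end{theorem}

\begin{remark}
The solutions in Corollary \ref{cor:L1} satisfy \eqref{class}, because their kernels tend to zero uniformly as $y\to-\infty$. Our results concern solutions that are regular up to $s=0$. We do not treat solutions that are singular there, such as those expected from J\'anossy densities \cite[Remark 2.12]{CT}.
\end{remark}

\paragraph{Methodology and outline.}
We use Krein's theory of truncated convolution operators \cite{Krein,Denisov} in place of Riemann--Hilbert problems. Section \ref{sec:prelim} recalls what we need from it. Theorem \ref{thm:ZS} is proved in Section \ref{sec:s} and Theorem \ref{thm:lin} in Section \ref{sec:PDE}. The principle that linear equations for a kernel give nonlinear ones for its determinant is well established \cite{Poppe,QR,DS}, and a related approach to initial-boundary value problems, through Weyl functions, is described in \cite{Sakh}.

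The central step is in Section \ref{sec:IVP}. For a real solution without singularities, the operators $1-K_s$ are positive. We show that this positivity, combined with \eqref{L}, forces polynomial bounds as $y\to-\infty$. The proof of Theorem \ref{thm:complex} uses instead a Liouville property of the linear Klein--Gordon equation. Such properties are studied by Hedenmalm \cite{Hed}, and we claim no novelty for that step. In Section \ref{sec:global} we construct the weight of a global solution, using the vector field $\pa_\lambda+2\lambda\pa_y$ of \cite{IIKS,CT}.

\section{Preliminaries on truncated convolution operators}\label{sec:prelim}

\subsection{Resolvent identities}
Let $k$ be continuous and $D_k(s)\neq0$. The resolvent kernel $\Gamma_s$ is continuous on $[0,s]^2$ and satisfies the classical identities (see \cite{Denisov})
\[
\pa_s\log D_k=-\Gamma_s(s,s),\qquad
\pa_s\Gamma_s(x,x')=\Gamma_s(x,s)\Gamma_s(s,x'),\qquad
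\Gamma_s(x,x')=\Gamma_s(s-x',s-x).
\]
The first two follow by differentiating the Fredholm series and the resolvent equation. The third holds because the reflection $x\mapsto s-x$ transposes $K_s$. Put
\[
g_+(x,s)=\Gamma_s(x,0),\quad g_-(x,s)=\Gamma_s(0,x),\quad p(s)=\Gamma_s(0,0),\quad q_\pm(s)=g_\pm(s,s).
\]
Then
\begin{equation}\label{Krein}
\pa_sg_\pm(x,s)=q_\pm(s)\,g_\mp(s-x,s),\qquad \pa_s\log D_k=-p,\qquad \pa_sp=q_+q_- .
\end{equation}
In terms of the measures $G_\pm=\delta_0+g_\pm(x,s)\,\dd x$ on $[0,s]$, the resolvent equations read
\begin{equation}\label{res}
g_+(x,s)=\int k(x-t)\,G_+(\dd t),\qquad g_-(x,s)=\int k(t-x)\,G_-(\dd t).
\end{equation}
If $D_k$ has no zeros on $[0,s]$, we can integrate \eqref{Krein} to obtain
\begin{equation}\label{Volt}
g_\pm(x,s)=q_\pm(x)+\int_x^sq_\pm(t)\,g_\mp(t-x,t)\,\dd t,\qquad 0\leq x\leq s.
\end{equation}
For arbitrary continuous $q_\pm$, this linear Volterra system has a unique continuous solution, by Picard iteration. If $k$ is even, then $g_+=g_-=:g$ and $q_+=q_-=:q$.

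\subsection{Recovering the kernel}
The first assertion below is Krein's correspondence between accelerants and potentials \cite{Krein,Denisov}; see \cite{MP} for the non-self-adjoint case. The estimate is analogous to bounds for Simon's $A$-function \cite{Simon}. We include the proofs.

\begin{proposition}\label{prop:inverse}
Let $q\in C[0,S)$. There is a unique continuous even $k$ on $(-S,S)$ such that $D_k(s)\neq0$ and $\Gamma_s(s,0)=q(s)$ for all $s<S$. It is real if $q$ is real, and for $a<S$,
\begin{equation}\label{kbound}
\int_0^a|k|\leq\exp\Big(8a\int_0^a|q|^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $g$ solve \eqref{Volt} with $q_\pm=q$. By \eqref{res} at $x=s$, the only candidate for $k$ is the even extension of the solution of the Volterra equation
\begin{equation}\label{kVolt}
k(s)+\int_0^sk(s-t)\,g(t,s)\,\dd t=q(s).
\end{equation}
This solution is continuous, and it is real if $q$ is real. Set
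\[
\Delta(x,s)=g(x,s)-k(x)-\int_0^sk(x-t)\,g(t,s)\,\dd t .
\]
Then $\Delta(s,s)=0$. Since $k$ is even, differentiation gives $\pa_s\Delta(x,s)=q(s)\Delta(s-x,s)$. Hence $\Delta=0$ by Gronwall's inequality. Up to the first zero of $D_k$ we therefore have $g(x,s)=\Gamma_s(x,0)$ and $D_k(s)=\exp(-\int_0^sg(0,t)\,\dd t)$. The last formula shows that there is no zero in $[0,S)$.

For \eqref{kbound}, let $E=\int_0^a|q|^2$, which we may assume positive, and let $\gamma(x)=\max_{x\leq s\leq a}|g(x,s)|$. Iterating \eqref{Volt} once gives
\[
g(x,s)=q(x)+\int_x^sq(t)\Big(q(t-x)+\int_0^xq(t-x+u)\,g(u,t-x+u)\,\dd u\Big)\dd t .
\]
By the Cauchy--Schwarz inequality in $t$, we get $\gamma(x)\leq|q(x)|+E+E\int_0^x\gamma$. In the norm $\|h\|=\int_0^a|h(x)|\e^{-8Ex}\dd x$ we have $\|q\|\leq\frac14$. Thus $\|\gamma\|\leq\frac14+\frac18+\frac18\|\gamma\|$, so $\|\gamma\|\leq\frac37$. Now \eqref{kVolt} gives $\|k\|\leq\frac14+\frac37\|k\|$. Hence $\|k\|<1$, which implies \eqref{kbound}.
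\end{proof}

\subsection{Positivity}
Let $\mathcal B_a$ be the space of integrable entire functions of exponential type at most $2a$. By the Paley--Wiener theorem, each $H\in\mathcal B_a$ can be written as
\begin{equation}\label{Htheta}
H(\lambda)=\int\theta(x)\,\e^{2\ii\lambda x}\,\dd x
\end{equation}
with $\theta$ continuous and supported in $[-a,a]$. We set
\begin{equation}\label{Lambda}
\Lambda(H)=\theta(0)-\int\theta(x)k(x)\,\dd x .
\end{equation}

\begin{lemma}\label{lem:pos}
Let $k$ be real and even, with $D_k\neq0$ on $[0,a]$. Then $1-K_a\geq0$, and $\Lambda(H)\geq0$ for every $H\in\mathcal B_a$ that is non-negative on $\R$.
\end{lemma}

\begin{proof}
After rescaling to $L^2(0,1)$, the self-adjoint operators $K_s$ depend continuously on $s$ and vanish at $s=0$. None of them has the eigenvalue $1$, so $1-K_a\geq0$.

By the Fej\'er--Riesz theorem for entire functions \cite[Theorem 7.5.1]{Boas}, a non-negative $H\in\mathcal B_a$ is, on $\R$, the squared modulus of an entire function of type at most $a$. By the Paley--Wiener theorem, $H(\lambda)=|\int_0^av(x)\e^{2\ii\lambda x}\dd x|^2$ for some $v\in L^2(0,a)$. Then $\Lambda(H)=\langle(1-K_a)v,v\rangle\geq0$.
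\end{proof}

\section{Differential equations in $s$}\label{sec:s}

In this section we prove Theorem \ref{thm:ZS}. Let $k=k_w$ and $F_w(s)\neq0$, and define
\begin{equation}\label{phipsi}
\phi(\lambda;s)=\int\e^{\ii\lambda(s-2x)}G_+(\dd x),\qquad
\psi(\lambda;s)=\int\e^{-\ii\lambda(s-2x)}G_-(\dd x).
\end{equation}
The system \eqref{ZS} follows from \eqref{Krein}, and the asymptotics follow from the Riemann--Lebesgue lemma. The initial values and the symmetry for even $w$ are clear from \eqref{phipsi}.

Write $\rho_\eps(x)=\eps^{-1}\rho(x/\eps)$ and $h^\eps=h*\rho_\eps$. By \eqref{kw},
\begin{equation}\label{pair}
\big\langle w,\chi(\eps\lambda)\e^{2\ii\lambda u}\big\rangle=\pi k^\eps(u),\qquad
\big\langle w,2\ii\lambda\,\chi(\eps\lambda)\e^{2\ii\lambda u}\big\rangle=\pi(k^\eps)'(u).
\end{equation}

\subsection{Trace formulas}
From \eqref{phipsi} and \eqref{pair}, we obtain
\begin{equation}\label{tr1}
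-\frac{\langle w',\phi^2\rangle}{2\pi\ii}=\iint(s-x-x')\,k(s-x-x')\,G_+(\dd x)\,G_+(\dd x').
\end{equation}
By symmetry, the factor $s-x-x'$ can be replaced by $s-2x'$. We then integrate in $x$ using \eqref{res}, and find that \eqref{tr1} equals
\[
s\,g_+(s,s)+\int_0^s(s-2x')\,g_+(s-x',s)\,g_+(x',s)\,\dd x'=s\,q_+(s),
\]
because the integrand is odd under $x'\mapsto s-x'$. In the same way,
\begin{equation}\label{tr2}
\frac{\langle w',\psi^2\rangle}{2\pi\ii}=\iint(s-x-x')\,k(x+x'-s)\,G_-(\dd x)\,G_-(\dd x')=s\,q_-(s).
\end{equation}
This proves \eqref{trace}.

\subsection{Second logarithmic derivative}
We need a version of Friedrichs' commutator lemma.

\begin{lemma}\label{lem:comm}
For $g,h\in C(\R)$,
\[
\lim_{\eps\to0}\int_0^sx\big[(g^\eps)'h+(h^\eps)'g\big]\dd x=s\,g(s)h(s)-\int_0^sgh\,\dd x .
\]
\end{lemma}

\begin{proof}
For $g,h\in C^1$ this is an integration by parts. Let $b(x)=x$ on $[0,s]$ and $b=0$ elsewhere. Since $\rho_\eps'$ is odd, the integral on the left equals
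\[
\iint\big(b(x)-b(v)\big)\rho_\eps'(x-v)\,g(v)h(x)\,\dd v\,\dd x .
\]
For small $\eps$, this is bounded by $\mathrm{Var}(b)\int|t\rho'(t)|\,\dd t$ times the supremum norms of $g$ and $h$ on $[-1,s+1]$. The general case follows by uniform approximation.
\end{proof}

Fix $s$, and extend $g_\pm=g_\pm(\cdot,s)$ to $\R$ by \eqref{res}. We have $\phi\psi=\iint\e^{2\ii\lambda(x'-x)}G_+(\dd x)G_-(\dd x')$. Therefore \eqref{pair} gives
\begin{align*}
\frac1\pi\big\langle w,\chi(\eps\lambda)\,\pa_\lambda(\lambda\phi\psi)\big\rangle
&=\iint\big[k^\eps(x'-x)+(x'-x)(k^\eps)'(x'-x)\big]G_+(\dd x)\,G_-(\dd x')\\
&=\int g_+^\eps\,\dd G_-+\int_0^sx\big[(g_+^\eps)'g_-+(g_-^\eps)'g_+\big]\dd x .
\end{align*}
As $\eps\to0$, the first term tends to $p+\int_0^sg_+g_-$. By Lemma \ref{lem:comm}, the sum tends to $p+sq_+q_-$. This equals $-\pa_ss\pa_s\log F_w$ by \eqref{Krein}, which proves \eqref{JMMS}.

\subsection{Uniqueness}
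Consider a solution on $[0,S)$ as in (ii), with coefficients $\tilde q_\pm$. Let $\tilde g_\pm$ solve \eqref{Volt} with these coefficients. By uniqueness for the linear system \eqref{ZS}, the solution is given by \eqref{phipsi} with $\tilde G_\pm=\delta_0+\tilde g_\pm\,\dd x$. The first equalities in \eqref{tr1} and \eqref{tr2} did not use \eqref{res}, so they hold for $\tilde G_\pm$ too.

Put $d(s)=\sum_\pm\int_0^s|g_\pm-\tilde g_\pm|\,\dd x$. Since $|s-x-x'|\leq s$ in \eqref{tr1} and \eqref{tr2}, we get $|q_\pm-\tilde q_\pm|\leq Cd$ on any compact subinterval of $[0,\min(S,s_*))$. Integrating \eqref{Volt} in $x$ gives
\[
d(s)\leq C\int_0^s\Big(d+\sum_\pm|q_\pm-\tilde q_\pm|\Big)\dd t\leq C'\int_0^sd\,\dd t .
\]
Hence $d=0$ and $q_\pm=\tilde q_\pm$. If $S>s_*$, then $\pa_s^2\log F_w=-\tilde q_+\tilde q_-$ is bounded on $[0,s_*)$, which contradicts $F_w(s_*)=0$. This completes the proof of Theorem \ref{thm:ZS}.

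\section{The corresponding PDE}\label{sec:PDE}

In this section we prove Theorem \ref{thm:lin}.

\subsection{From the kernel to the solution}
Let $k$ solve \eqref{L}, so that $k_y$ is $C^1$ in $x$ and $k_{xy}=-2xk$. We work near a point where $Q_k\neq0$, and write $K=K_s$ and $g(x)=g(x,s)$. The equation $p_s=q^2$, the identity $\sigma_s=-p$ and the initial condition follow from Section \ref{sec:prelim}. The function $g=(1-K)^{-1}k$ is $C^1$ in $y$, and
\begin{equation}\label{gy}
(1-K)g_y(x)=k_y(x)+\int_0^sk_y(x-t)\,g(t)\,\dd t .
\end{equation}
For $u\in C^1[0,s]$ we have
\[
(Ku)'(x)=(Ku')(x)+k(x)u(0)-k(x-s)u(s).
\]
Thus $K$ is compact on $C^1[0,s]$, and $1-K$ is invertible on this space. The right-hand side of \eqref{gy} is $C^1$ in $x$, hence so is $g_y$. The $x$-derivative of that right-hand side is
\[
-2xk(x)-2\int_0^s(x-t)\,k(x-t)\,g(t)\,\dd t=-(1-K)(2xg).
\]
Differentiating \eqref{gy} therefore gives $(1-K)(g_{xy}+2xg)=p_y\,k(x)-q_y\,k(x-s)$, that is,
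\begin{equation}\label{gxy}
g_{xy}(x)=(p_y-2x)\,g(x)-q_y\,g(s-x).
\end{equation}
From \eqref{Krein} we also have $g_{ys}(x)=q_y\,g(s-x)+q\,g_y(s-x)$. Both partial derivatives of $g_y$ are continuous. Since $q_y=g_y(s,s)$, adding them at $x=s$ yields
\[
q_{ys}=(p_y-2s)q-q_yp+q_yp+qp_y=2q(p_y-s).
\]

Because $\sigma_{ss}=-q^2$, equation \eqref{sigmaPDE} follows from
\begin{equation}\label{firstint}
q_y^2=p_y^2-2sp_y-2\sigma_y .
\end{equation}
The two sides of \eqref{firstint} agree at $s=0$, and both have $s$-derivative $4qq_y(p_y-s)$. So \eqref{firstint} holds if $Q_k(y,\cdot)$ has no zeros on $[0,s]$. In general, replace $(k,f)$ by $(zk,zf)$ with $z\in\C$. Both sides of \eqref{firstint} are meromorphic in $z$ and agree for small $z$, so they agree at $z=1$. This proves (i).

\subsection{From the solution to the kernel}
We first note that a solution on $J\times[0,a]$, with $J$ an interval containing $y_0$, is determined by $f$ and $q(y_0,\cdot)$. Indeed, \eqref{IVP} gives
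\[
p_y=-f'+2\int_0^sqq_y\,\dd t,\qquad q_y=-f'+2\int_0^sq\,(p_y-t)\,\dd t .
\]
For two solutions with the same $f$, Gronwall's inequality in $s$ yields $\sup_s|q_y-\tilde q_y|\leq C\sup_s|q-\tilde q|$, locally uniformly in $y$. Gronwall's inequality in $y$ then gives $q=\tilde q$, and so $p=\tilde p$.

Now let $(p,q)$ be a solution on $I\times[0,S)$, and fix $y_0\in I$. Let $k(\cdot,y_0)$ be the kernel associated with $q(y_0,\cdot)$ by Proposition \ref{prop:inverse}. It satisfies $k(0,y_0)=q(y_0,0)=-f(y_0)$, so \eqref{Duhamel} extends it to a solution $k$ of \eqref{L}.

Fix $a<S$, and let $J\subset I$ be the largest open interval containing $y_0$ such that $Q_k\neq0$ on $J\times[0,a]$. By (i) and the preceding observation, $k$ yields the solution $(p,q)$ on $J\times[0,a]$. In particular, $Q_k=\exp(-\int_0^sp)$ there. By continuity, this identity persists at any endpoint of $J$ that lies in $I$, so $J=I$. The uniqueness of $k$ and the statement about reality follow from Proposition \ref{prop:inverse}. This proves (ii).

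\section{The initial value problem}\label{sec:IVP}

\subsection{An a priori bound for real solutions}
Let $k$ be the kernel of a real solution on $(-\infty,Y)\times[0,S)$, and fix $0<a<S$. Let $\Lambda_y$ be the functional \eqref{Lambda} associated with $k(\cdot,y)$. It is positive on $\mathcal B_a$ by Lemma \ref{lem:pos}.

Under \eqref{Htheta}, the functions $2\lambda H$ and $H'$ correspond to $\ii\theta'$ and $2\ii x\theta$. Integrating by parts and using $k_{xy}=-2xk$, we find
\begin{equation}\label{transport}
\frac{\dd}{\dd y}\Lambda_y(2\lambda H)=\Lambda_y(H')\qquad\text{whenever }H,\ \lambda H,\ H'\in\mathcal B_a .
\end{equation}
We use the test functions
\[
\Theta_0(\lambda)=\frac{\lambda-\sin\lambda}{\lambda^3},\qquad \Theta=\Theta_0^2 .
\]
The function $\Theta_0$ is even and entire of type $1$. On $\R$, it lies between two positive multiples of $(1+\lambda^2)^{-1}$. The ratio $\Theta'/\Theta$ is odd, smooth and bounded on $\R$, so there is a constant $C_0$ such that
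\begin{equation}\label{Thetabound}
|\lambda\Theta'(\lambda)|\leq2C_0\lambda^2\Theta(\lambda),\qquad\lambda\in\R .
\end{equation}
Put $N(y)=\Lambda_y(\Theta_0(a\lambda))\geq0$. By positivity, for real $H\in\mathcal B_a$,
\begin{equation}\label{dom}
|\Lambda_y(H)|\leq C\,N(y)\sup_{\lambda\in\R}(1+\lambda^2)|H(\lambda)|,
\end{equation}
where $C$ depends only on $a$.

\begin{proposition}\label{prop:apriori}
For every $y_1<Y$, we have $\int_{y_1-R}^{y_1}N(y)\,\dd y=O(R^{5/2})$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Let $\eps=R^{-1/2}\leq\min(a,1)$ and $E(y)=\Lambda_y(2\lambda^2\Theta(\eps\lambda))\geq0$. Apply \eqref{transport} with $H=\lambda\Theta(\eps\lambda)$. By \eqref{Thetabound} and positivity,
\[
E'(y)=\Lambda_y\big(\Theta(\eps\lambda)+\eps\lambda\Theta'(\eps\lambda)\big)\geq\Lambda_y\big(\Theta(\eps\lambda)\big)-C_0\eps^2E(y).
\]
Multiply by $\e^{C_0\eps^2(y-y_1)}$, which lies in $[\e^{-C_0},1]$ for $y\in[y_1-R,y_1]$, and integrate. Since $E$ and $\Lambda_y(\Theta(\eps\lambda))$ are non-negative, we obtain
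\[
\max_{[y_1-R,y_1]}E\leq\e^{C_0}E(y_1),\qquad
\int_{y_1-R}^{y_1}\Lambda_y\big(\Theta(\eps\lambda)\big)\dd y\leq\e^{C_0}E(y_1).
\]
Under \eqref{Htheta}, the function $2\lambda^2\Theta(\eps\lambda)$ corresponds to $\eps^{-3}\theta_1(x/\eps)$, where $\theta_1$ is a fixed continuous function supported in $[-1,1]$. Hence $E(y_1)=O(\eps^{-3})=O(R^{3/2})$. Finally, $\Theta_0(a\lambda)\leq C(1+2\lambda^2)\Theta(\eps\lambda)$ with $C$ independent of $\eps$. By positivity again, $\int_{y_1-R}^{y_1}N\leq C(1+R)\e^{C_0}E(y_1)$.
\end{proof}

The next lemma shows that data given far to the left have little influence.

\begin{lemma}\label{lem:decay}
Let $\theta\in C_c^\infty(0,a)$ be real. For $u\geq0$ there is a real smooth function $\alpha_u$ on $[0,\infty)$, vanishing on $[a^2,\infty)$, such that
\[
\int_0^a\theta(x)\,(\e^{-uV}h)(x)\,\dd x=\int_0^a2x\,\alpha_u(x^2)\,h(x)\,\dd x\qquad\text{for all }h\in C[0,a].
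\]
For all $j,m\geq0$ we have $\sup|\alpha_u^{(j)}|\leq C(1+u)^{-m}$. The constant depends only on $j$, $m$, $a$, the support of $\theta$, and bounds for finitely many derivatives of $\theta$.
\end{lemma}

\begin{proof}
In the variable $t=x^2$, we have $\theta(x)\,\dd x=\alpha(t)\,\dd t$ with $\alpha\in C_c^\infty(0,a^2)$. The operator $V$ becomes $\int_0^t$, whose transpose is $(T\alpha)(t)=\int_t^\infty\alpha$. So we take $\alpha_u=\e^{-uT}\alpha$. The operator $T$ commutes with differentiation, and $\alpha=(-T)^{n+1}\alpha^{(n+1)}$ for every $n\geq0$. Summing the exponential series, we get
\[
\alpha_u^{(j)}(t)=(-1)^{n+1}\int_t^\infty\alpha^{(n+1+j)}(\tau)\Big(\frac{\tau-t}{u}\Big)^{n/2}J_n\big(2\sqrt{u(\tau-t)}\big)\,\dd\tau .
\]
Since $|J_n|\leq1$ on $\R$, the bound follows by taking $n=0$ and $n=2m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}
Let $k$ be the kernel of a real solution. Integrating \eqref{Duhamel} over $y_0\in(-R,y)$ and dividing by $R$, we obtain
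\begin{equation}\label{avg}
\Big(1+\frac yR\Big)k(\cdot,y)=\frac1R\int_{-R}^y\e^{-(y-y_0)V}k(\cdot,y_0)\,\dd y_0-\int_{-R}^y\Big(1+\frac\eta R\Big)J_0\big(2x\sqrt{y-\eta}\big)f'(\eta)\,\dd\eta .
\end{equation}
Take $\theta$ and $\alpha_u$ as in Lemma \ref{lem:decay}, with $u=y-y_0$. The even function $\theta_u(x)=|x|\alpha_u(x^2)$ is continuous, is supported in $[-a,a]$, and vanishes at $0$. Its derivative has total variation $O((1+u)^{-4})$. So the corresponding function $H_u$ in \eqref{Htheta} is real, and $|H_u(\lambda)|\leq C(1+u)^{-4}(1+\lambda^2)^{-1}$. By \eqref{dom},
\[
\Big|\int_0^a\theta\;\e^{-uV}k(\cdot,y_0)\,\dd x\Big|=|\Lambda_{y_0}(H_u)|\leq C(1+y-y_0)^{-4}N(y_0).
\]
By Proposition \ref{prop:apriori}, the integral of the right-hand side over $y_0\in(-\infty,y)$ is finite, locally uniformly in $y$. The constants are uniform if $\theta$ ranges over the sections of a test function in $(x,y)$. Hence the first term on the right of \eqref{avg} tends to zero in the sense of distributions on $(0,a)\times(-\infty,Y)$.

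As $a<S$ was arbitrary, $k_f$ exists and equals $k$. This proves uniqueness, the necessity of (a) and (b), and the formula for the solution.

Conversely, assume (a) and (b). For each $R$, the integral in \eqref{kf} solves $k_{xy}=-2xk$. So $k_f$ solves this equation in the sense of distributions. Consequently, the continuous function $k_f(x,y)+\int_{y_0}^y(Vk_f)(x,\eta)\,\dd\eta$ has vanishing mixed derivative, and is the sum of a function of $x$ and a function of $y$. Setting $x=0$ shows that the latter is $-f(y)$ up to a constant. Thus $k_f$ is a real solution of \eqref{L}, and Theorem \ref{thm:lin}(i) applies. \qed

\medskip

We note that \eqref{avg} and Lemma \ref{lem:decay} also show that any \emph{bounded} solution of \eqref{L} on $(-S,S)\times(-\infty,Y)$ equals $k_f$.

\begin{proof}[Proof of Corollary \ref{cor:sigma}]
Let $p=-\sigma_s$, so that $p_s=q^2$. Equation \eqref{sigmaPDE} is \eqref{firstint} multiplied by $4q^2$. Since $qq_y\neq0$ on a dense set, \eqref{firstint} holds everywhere. Differentiating it in $s$ and dividing by $2q_y$ gives $q_{ys}=2q(p_y-s)$, first on a dense set and then everywhere.

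At $s=0$, \eqref{firstint} reads $q_y^2=(f')^2$, and $f'$ has no zeros. After replacing $q$ by $-q$ if necessary, we therefore have $q(y,0)=c-f(y)$ for a constant $c$. Then $(p+c,q)$ is a real solution of \eqref{IVP} with datum $f-c$. Its kernel is given by \eqref{kf}, which depends only on $f'$. So $q$, and hence $\sigma$, is determined by $f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complex}}
Let $d$ be the difference of the kernels of two solutions satisfying \eqref{class}. Fix $y_0<Y$ and $0<a<S$. By \eqref{Duhamel}, $d(\cdot,y_0-u)=\e^{uV}d_0$, where $d_0=d(\cdot,y_0)$. Consider
\[
A(z)=\big(V\e^{z^2V}d_0\big)(a)=\int_0^a2\xi\,d_0(\xi)\,J_0\big(2\ii z\sqrt{a^2-\xi^2}\big)\,\dd\xi .
\]
This is an even entire function of exponential type, and it is bounded on the imaginary axis. For real $z$ we have $|A(z)|\leq2a\int_0^a|d(x,y_0-z^2)|\,\dd x$. By \eqref{kbound} and \eqref{class}, this is $O(\e^{\eps|z|})$ for every $\eps>0$.

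Apply the Phragm\'en--Lindel\"of principle to $A(z)\e^{-\eps z}$, first in the two right quadrants and then in the right half-plane. It gives $|A(z)\e^{-\eps z}|\leq\sup_{\ii\R}|A|$ there. Letting $\eps\to0$, we see that $A$ is bounded, hence constant. Its $z^2$-coefficient $(V^2d_0)(a)$ thus vanishes for every $a<S$. Therefore $d_0=0$, and the two solutions coincide.

\medskip

For sharpness, let $\kappa=\sqrt{-y}>\max(1,2S)$ and $f=-\ii/\kappa$. The kernels
\[
k_1=\frac\ii\kappa\,\e^{-2\kappa|x|},\qquad k_2=\frac\ii\kappa\cosh(2\kappa x)
\]
both solve \eqref{L}. In both cases $K_s$ is $\ii$ times a self-adjoint operator, so the determinant has no zeros. We thus get two distinct solutions with the same datum. For $k_1$, the Neumann series gives $|q|\leq2/\kappa$.

For $k_2$, the operator has rank two. Splitting into even and odd functions on $(-s/2,s/2)$, we find
\[
Q_{k_2}=b^2+v^2,\qquad b=1-\frac{\ii s}{2\kappa},\qquad v=\frac{\sinh(2\kappa s)}{4\kappa^2}.
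\]
Using $b_s^2+v_s^2=vv_{ss}$, we get
\[
q^2=-\pa_s^2\log Q_{k_2}=-\frac{4(bv_s-vb_s)^2}{(b^2+v^2)^2}.
\]
For $0\leq s<S$, we have $|b|\leq2$, $\operatorname{Re}(b^2+v^2)\geq\frac12(1+v^2)$, and $2\kappa v\leq v_s\leq1+2\kappa v$. Hence $|q|\leq Cv_s/(1+v^2)$. It follows that $\int_0^S|q|\,\dd s=O(1)$ and $\sup_s|q|=O(\kappa)$. Therefore $\int_0^S|q|^2\,\dd s=O(\sqrt{|y|})$. \qed

\section{Global solutions}\label{sec:global}

\subsection{Transport of the spectral measure}
Suppose that $k$ is continuous on $\R^2$ and even in $x$. Suppose also that for each $y$ there is a positive tempered measure $\mu_y$ such that, in the sense of distributions,
\begin{equation}\label{Bochner}
\delta(x)-k(x,y)=\frac1\pi\int\e^{2\ii\lambda x}\mu_y(\dd\lambda).
\end{equation}
Then $\mu_y$ is even, and $\Lambda_y(H)=\frac1\pi\int H\,\dd\mu_y$ extends \eqref{Lambda} from $\theta\in C_c^\infty(\R)$ to all Schwartz functions $H$.

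\begin{lemma}\label{lem:transport}
For every Schwartz function $H$, the map $y\mapsto\Lambda_y(H)$ is continuous. Moreover, the following are equivalent:
\begin{itemize}
\item[(1)] $k_{xy}=-2xk$ in the sense of distributions;
\item[(2)] $\frac{\dd}{\dd y}\Lambda_y(2\lambda H)=\Lambda_y(H')$ for every Schwartz function $H$;
\item[(3)] the measure $\mu=\mu_y(\dd\lambda)\,\dd y$ satisfies $(\pa_\lambda+2\lambda\pa_y)\mu=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\theta\in C_c^\infty(\R)$ such that $H\geq0$ on $\R$ and $H\geq1$ on $[-1,1]$. For $R\geq1$,
\[
\frac1\pi\mu_y([-R,R])\leq\Lambda_y\big(H(\lambda/R)\big)=R\,\theta(0)-\int R\,\theta(Rx)\,k(x,y)\,\dd x\leq CR,
\]
locally uniformly in $y$. So the functionals $\Lambda_y$ are equicontinuous on the Schwartz space for $y$ in a compact set. Continuity in $y$ is clear when $\theta\in C_c^\infty(\R)$, and it follows for all $H$ by density.

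Condition (1) is the integrated form of the identity in (2) for all $H$ with $\theta\in C_c^\infty(\R)$. Condition (3) is the same identity for all $H\in C_c^\infty(\R)$. Both classes are dense in the Schwartz space, so both conditions are equivalent to (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
Let $W\in\mathcal W$. Then \eqref{Bochner} holds for $k=k_W$ with $\mu_y=(1-W(\lambda^2-y))\,\dd\lambda$, and condition (3) of Lemma \ref{lem:transport} is satisfied. So (1) holds. As in the proof of Theorem \ref{thm:real}, it follows that $k_W$ solves \eqref{L} with $f=-k_W(0,\cdot)$.

For $v\in L^2(0,s)$, put $\hat v(\lambda)=\int_0^sv(x)\e^{2\ii\lambda x}\dd x$. Then
\[
\langle(1-K_s)v,v\rangle\geq\frac1\pi\int|\hat v|^2\,\dd\mu_y .
\]
Indeed, equality holds for $v\in C_c^\infty(0,s)$, and the general case follows from Fatou's lemma. The continuous density of $\mu_y$ is not identically zero, since $k_W\neq\delta$. As $\hat v$ is entire, the right-hand side is positive for $v\neq0$. Thus $Q_W$ has no zeros, and Theorem \ref{thm:lin}(i) gives a global real solution.

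\medskip

Conversely, let $k$ be the kernel of a global real solution. By Lemma \ref{lem:pos}, $\delta-k(\cdot,y)$ is a positive definite distribution on $\R$. By the Bochner--Schwartz theorem \cite{GV}, every such distribution is the Fourier transform of a positive tempered measure. So \eqref{Bochner} holds, and so do the three conditions of Lemma \ref{lem:transport}.

The change of variables $(\lambda,y)\mapsto(\lambda,r)$, with $r=\lambda^2-y$, preserves area and turns $\pa_\lambda+2\lambda\pa_y$ into $\pa_\lambda$. Hence, in these variables, $\mu=\dd\lambda\,M(\dd r)$ for a positive measure $M$ on $\R$. For $c>0$ and almost every $y$, this gives
\begin{equation}\label{Abel}
\pi\,\e^{cy}\Lambda_y\big(\e^{-c\lambda^2}\big)=\int_{r>-y}\frac{\e^{-cr}}{\sqrt{r+y}}\,M(\dd r).
\end{equation}

We claim that $M$ has a continuous density. Let $m(y)$ be the left-hand side of \eqref{Abel} for $c=1$. Write $\e^{-\lambda^2}=H_0+2\lambda H_1$, where $H_0$ corresponds to some $\theta\in C_c^\infty(\R)$ with $\int\theta=1$, and $H_1$ is a Schwartz function. Then $\Lambda_y(H_0)$ is $C^1$ because $k_y$ is continuous, and $\Lambda_y(2\lambda H_1)$ is $C^1$ by (2). So $m$ is a non-negative $C^1$ function. By Tonelli's theorem,
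\[
\pi\int_{r>-y}\e^{-r}M(\dd r)=\int_0^1\frac{m(y-u)}{\sqrt u}\,\dd u+\int_{-\infty}^{y-1}\frac{m(\eta)}{\sqrt{y-\eta}}\,\dd\eta .
\]
The left-hand side is finite for every $y$, by \eqref{Abel} with $c=\frac12$. The first term on the right is $C^1$ because $m$ is, and the second is $C^1$ by dominated convergence. This proves the claim.

We can thus write $M=(1-W(r))\,\dd r$ with $W$ continuous and $W\leq1$. Then $\mu_y=(1-W(\lambda^2-y))\,\dd\lambda$ for almost every $y$, and by continuity for every $y$. Therefore $k=k_W$ and $W\in\mathcal W$. Finally, the solution determines $k$, and $k$ determines $W$ by Fourier inversion. \qed

\subsection{Proof of Corollary \ref{cor:L1}}
We have $W(r)=-\int_0^\infty f'(-r-v)\,v^{-1/2}\,\dd v$. Splitting the integral at $v=1$ shows that $W$ is continuous. Moreover,
\[
W(\lambda^2-y)=-\int_{-\infty}^{y-\lambda^2}\frac{f'(\eta)\,\dd\eta}{\sqrt{y-\eta-\lambda^2}},\qquad
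\frac1\pi\int_{-\sqrt u}^{\sqrt u}\frac{\e^{2\ii\lambda x}\,\dd\lambda}{\sqrt{u-\lambda^2}}=J_0(2x\sqrt u).
\]
By Fubini's theorem, $W(\lambda^2-y)$ is integrable in $\lambda$, and
\[
k_W(x,y)=-\int_{-\infty}^yJ_0\big(2x\sqrt{y-\eta}\big)f'(\eta)\,\dd\eta .
\]
This function solves \eqref{L}, and it equals $k_f$ by dominated convergence. It is bounded by $\int_{-\infty}^y|f'|$, so $\|K_s\|<1$ whenever $s\int_{-\infty}^y|f'|<1$. The statements about half-strips now follow from Theorems \ref{thm:lin} and \ref{thm:real}.

Let $f$ be real. By Theorems \ref{thm:real} and \ref{thm:global}, a global real solution exists if and only if $k_f$ is the kernel of an element of $\mathcal W$. By Fourier inversion this means $W\leq1$, which is \eqref{threshold}. \qed

\medskip

The same argument justifies Remark \ref{rem:cos}. The function $-A\cos(y+x^2)$ is a bounded solution of \eqref{L}, so it equals $k_f$, and its weight is computed by a Fresnel integral.

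\end{document}
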